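\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bg}{\mathbf g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\partial}

\title{Circumference and horizon formation in complete spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a mass can be confined, at a moment of time symmetry, to a region whose circumference in every direction is an arbitrarily small multiple of that mass, without a horizon forming at any time. Our spacetimes are causally geodesically complete and satisfy the dominant and strong energy conditions. They can be chosen either to be asymptotically flat or to solve the Einstein--scalar field equations. This gives counterexamples to the sufficiency half of K.~Thorne's hoop conjecture, for every value of its constant.
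\end{abstract}

A basic problem in general relativity is to decide from the mass and the size of a body whether it must become a black hole. By R.~Penrose's theorem \cite{Pe}, a trapped surface in an isolated system forces geodesic incompleteness, so one looks for conditions which produce trapped surfaces. In spherical symmetry, P.~Bizo\'n, E.~Malec and N.~\'O~Murchadha \cite{BMO} showed that it suffices for the mass of a ball to be large compared with its radius; see also \cite{Kh}. Without symmetry, R.~Schoen and S.-T.~Yau \cite{SY} obtained a criterion which requires a pointwise lower bound on the density.

In 1972, Thorne \cite{Th72} proposed a general rule: horizons form when, and only when, a mass $M$ is compacted into a region whose circumference in every direction is $\lesssim4\pi M$. He left the terms deliberately vague. We are concerned with the ``when'' half, and we fix its meaning so that the hypothesis is strong and the conclusion is weak.

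Let $(\mathcal M,\bg)$ be a $4$-dimensional spacetime with Einstein tensor $G$. The dominant and strong energy conditions require $G(X,Y)\geq0$ and $\Ric(X,X)\geq0$ for all future causal vectors $X,Y$. The mass of the matter in a spacelike region $\Omega$ with unit normal $n$ is
\[
m(\Omega)=\frac1{8\pi}\int_\Omega G(n,n)\,dV.
\]
We define the circumference of a Riemannian $2$-sphere $S$ by
\begin{equation}\label{eq:circ}
\cC(S)=\inf_H\ \sup_c\ \length\big(H(c)\big),
\end{equation}
where $H:S^2\to S$ ranges over homeomorphisms and $c$ ranges over \emph{all} plane sections of the unit sphere $S^2\subset\R^3$. Thus we ask for hoops in every direction and at every height. If $S$ is an ellipsoid and $H$ is linear, the hoops are its plane sections. Any two points lie on a common hoop, so $\cC(S)$ is at least twice the intrinsic diameter of $S$. Each family of parallel planes gives a sweepout, so $\cC(S)$ also bounds the Birkhoff width used by G.~Gibbons \cite{Gi}. Hoops can be shortened artificially by tilting them towards null directions (see \cite{Sen}). To exclude this, we measure them only on a slice fixed by a time reflection.

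Finally, we call a closed spacelike surface \emph{trapped} if both of its future null expansions are nonpositive, or if it bounds a compact spacelike hypersurface and its outward future null expansion is nonpositive. This includes marginally trapped surfaces and apparent horizons.

\begin{conj}[Thorne, sufficiency half]\label{conj}
There is a constant $c_0>0$ with the following property. Let $(\mathcal M,\bg)$ be globally hyperbolic and satisfy the dominant and strong energy conditions, and let $\Omega$ be a ball in a Cauchy surface fixed by a time reflection. If $\cC(\p\Omega)\leq c_0\,m(\Omega)$, then $(\mathcal M,\bg)$ has a trapped surface, an event horizon, or an incomplete causal geodesic.
\end{conj}

The trapped surface conjecture attributed to H.-J.~Seifert \cite{Sei} is usually stated in the same way, with the diameter of $\Omega$ in place of the circumference. We show that both statements are false.

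\begin{theorem}\label{main}
For every $\epsilon>0$ there are a smooth Lorentzian metric $\bg$ on $\R^4$ and a smooth ball $\Omega$ in $\Sigma=\{t=0\}$ with the following properties. The slices $\{t=\mathrm{const}\}$ are Cauchy surfaces and $t\mapsto-t$ is an isometry. The metric satisfies the dominant and strong energy conditions, is causally geodesically complete, and has no trapped surface. Nevertheless,
\[
\cC(\p\Omega)\leq\epsilon\,m(\Omega)\qquad\text{and}\qquad\diam(\Omega)\leq\epsilon\,m(\Omega).
\]
Moreover, we may require either of the following.

(A) Outside a compact subset of $\R^4$, $\bg$ is a static, spherically symmetric star with Schwarzschild exterior of mass $1$. There is no event horizon. We have $m(\Omega)\geq1-\epsilon$ and $m(\Sigma\setminus\Omega)\leq\epsilon$, and $\Omega$ contains a round sphere of Hawking mass at least $1-\epsilon$.

(B) $\bg$ is a cylindrically symmetric solution of the Einstein equations coupled to a massless scalar field. It is flat for $r\geq|t|+3$, where $r$ is the radial coordinate, and every point sends light rays to $r=\infty$.
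\end{theorem}

In (A) the body is isolated, and it makes no difference whether one uses its matter mass, its ADM mass or the enclosed Hawking mass. Its stress tensor obeys the energy conditions, as in the singularity theorems, but we do not derive it from a matter model. In (B) the matter model is standard, but the spacetime is not asymptotically flat along the axis. We do not obtain (A) and (B) together.

\vspace{12pt}

\textbf{Overview of proof:}
We borrow the key idea of D.~Kazaras, A.~Song and K.~Xu \cite{KSX}. They defeated a conjectured volume entropy bound with a \emph{drawstring}: a curve made arbitrarily short by changing the metric in a thin tube, at almost no cost in scalar curvature. Since Conjecture \ref{conj} concerns the whole future of a slice, we need a drawstring that is created and removed again within a spacetime, without violating the energy conditions at any time. Theorem \ref{thm:ds} in Section \ref{sec:ds} provides one. A cylindrical gravitational wave of very small energy focuses on the curve, shortens it, and disperses. An accompanying shell of radiation allows the ambient matter to absorb the wave within an arbitrarily small neighborhood of the curve. For (A), we thread a static star with such drawstrings and lay the hoops along them. For (B), a single straight drawstring suffices and nothing needs to be absorbed. Both examples are built in Section \ref{sec:ex}.

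\vspace{1em}

\textbf{Related work and questions:}
Riemannian drawstrings are due to Kazaras and Xu \cite{KX23,KX25}, following higher dimensional examples of M.-C.~Lee, A.~Naber and R.~Neumayer \cite{LNN}. In particular, shortening curves within one slice is not new. The closest earlier result is in \cite{KX25}, which constructs asymptotically flat data of small mass with a drawstring and no closed minimal surface. It is pointed out there that a conclusion about black holes would require a suitable spacetime. Indeed, data without trapped surfaces may develop them later \cite{Chr,LY}. Theorem \ref{thm:ds} produces such spacetimes, although our slices are not those of \cite{KX25}.

The hoop conjecture has been tested on many families of examples; see \cite{Fl,MX,AAR,CGP} and the references in \cite{Sen}. W.~Bonnor \cite{Bo83} found charged bodies which violate it with the constant $4\pi$ and the ADM mass. S.~Hod \cite{Hod} argued that violations by charged bodies disappear once only the mass inside the hoop is counted. Gibbons' sharp form of the ``only when'' half was disproved by C.~Mantoulidis and R.~Schoen \cite{MS}. We know of no published horizonless spacetime which violates the ``when'' half for every constant with the mass measured inside the region.

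Our examples are compacted only for a very short time. They say nothing about static bodies, or about versions of the conjecture which use the Brown--York mass of $\p\Omega$ \cite{MX}. We also leave open whether there is a complete asymptotically flat counterexample in vacuum or with scalar field matter.

\section{Drawstrings in spacetimes}\label{sec:ds}

Call a symmetric $2$-tensor $Z$ \emph{positive} for a Lorentzian metric $\bg$ if
\[
Z(X,X)>0\quad\text{and}\quad\big(Z-\tfrac12(\tr_\bg Z)\bg\big)(X,Y)>0
\]
for all nonzero future causal vectors $X,Y$. This is an open condition on $(\bg,Z)$, and for fixed $\bg$ it defines a convex cone. We say that $\bg$ is \emph{strict} where its Ricci tensor is positive. If $G=\diag(\mu,p_1,p_2,p_3)$ in an orthonormal frame, then $\bg$ is strict provided that
\begin{equation}\label{eq:diag}
\mu>|p_i|\quad(i=1,2,3),\qquad \mu+p_1+p_2+p_3>0.
\end{equation}

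\begin{theorem}\label{thm:ds}
Let $(\mathcal M,\bg_0)$ be a $4$-dimensional spacetime, and let $T$ be a smooth function with timelike gradient such that $\Sigma=\{T=0\}$ is orientable. Let $\gamma\subset\Sigma$ be a smooth simple closed curve along which $\bg_0$ is strict. For any $a<0$ and $\epsilon>0$, there are an arbitrarily small neighborhood $\cU$ of $\gamma$ in $\mathcal M$ and a smooth Lorentzian metric $\bg$ with the following properties, where $g,g_0$ denote the metrics induced on $\Sigma$:

(i) $\bg=\bg_0$ outside a compact subset of $\cU$, and $dT$ is timelike for $\bg$;

(ii) $\bg$ is strict on $\cU$;

(iii) $g\leq e^{2a}g_0$ on vectors tangent to $\gamma$, and $\Theta^*g\leq(1+\epsilon)g_0$ for some diffeomorphism $\Theta$ of $\Sigma$ which is supported in $\cU$ and fixes $\gamma$ pointwise;

(iv) $m_\bg(\Sigma\cap\cU)\leq\epsilon$;

(v) if $\bg_0$ has an isometric time reflection fixing $\Sigma$, then it is also an isometry of $\bg$.
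\end{theorem}

\noindent\textbf{Proof overview:} We first make the metric static and cylindrically symmetric near $\gamma$, using a logarithmic cutoff as in \cite{BH}. We then insert an explicit Einstein--Rosen wave \cite{ER}, together with radiation of $K$ times its energy, where $K$ is large. The wave is cut off first, and the radiation absorbs the error. The radiation is removed next, by reparametrizing a null coordinate.

Most of the proof concerns metrics of the form
\begin{equation}\label{eq:cyl}
\bg=e^{-2U}\big(-e^{2\nu}du\,dv+W^2d\theta^2\big)+e^{2U}dz^2,\qquad u=t-r,\quad v=t+r,
\end{equation}
where $U,\nu,W$ depend on $(t,r)$. Such a metric is smooth across the axis if $U,\nu,W/r$ are smooth and even in $r$, and $W/r=e^\nu$ at $r=0$. Let $e_\theta,e_z$ be the unit vectors along $\p_\theta,\p_z$. The only nonzero components of the Einstein tensor are $G_{uu}=A$, $G_{vv}=B$, $G_{uv}=D$, $G(e_\theta,e_\theta)=-4e^{2U-2\nu}P$ and $G(e_z,e_z)=-4e^{2U-2\nu}Q$, where
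\begin{equation}\label{eq:einstein}
\begin{gathered}
A=\frac{2\nu_uW_u-W_{uu}}W-2U_u^2,\qquad B=\frac{2\nu_vW_v-W_{vv}}W-2U_v^2,\qquad D=\frac{W_{uv}}W,\\
P=\nu_{uv}+U_uU_v,\qquad Q=P+D-2U_{uv}-\frac{W_uU_v+W_vU_u}W.
\end{gathered}
\end{equation}
Moreover, $\bg$ is strict on an open set, including its points on the axis, if for some $c>0$ the following holds there off the axis whenever $X^2+Y^2=1$:
\begin{equation}\label{eq:crit}
D\geq c,\qquad AX^2+4PXY+BY^2\geq c,\qquad AX^2+4QXY+BY^2\geq c.
\end{equation}
We verify these two facts after the proof.

\begin{proof}[Proof of Theorem \ref{thm:ds}]
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\vspace{6pt}
\noindent\textit{Step 1: straightening.} Let $z$ be arclength on $\gamma$, and let $x\in\R^2$ be normal coordinates in $\Sigma$ given by an orthonormal frame of the normal bundle of $\gamma$. Let $t$ be proper time along the geodesics normal to $\Sigma$, with the sign of $T$. Put
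\[
\rho=\sqrt{t^2+|x|^2},\qquad\eta=-dt^2+dx^2+dz^2,\qquad\mathbf e=dt^2+dx^2+dz^2.
\]
Then $\bg_0=\eta+O(\rho)$, and $dT$ is a positive multiple of $dt$ along $\gamma$. The tensor $\mathbf e$ is positive for $\eta$, since $\mathbf e-\frac12(\tr_\eta\mathbf e)\eta=2dt^2$.

We choose small constants $\rho_0,\kappa,\lambda$, in this order, and let $\cU=\{\rho<3\rho_0\}$. Set
\[
f=\sqrt{|x|^2+\lambda^2},\qquad\psi=1-\chi\Big(\frac{2\log\rho}{\log\lambda}\Big),\qquad
\bg_1=\bg_0+\psi\,(\eta-\bg_0)-2\kappa\chi(\rho/\rho_0)f\,\mathbf e.
\]
Thus $\psi=1$ for $\rho\leq\lambda$, $\psi=0$ for $\rho\geq\sqrt\lambda$, and $|\p^j\psi|\leq C\rho^{-j}/\log(1/\lambda)$ for $j=1,2$. Also $1/f\leq\Delta f\leq2/f$ and $|\p^2f|\leq C/f$.

In coordinates, the Ricci tensor is a linear expression in the second derivatives of the metric plus a quadratic expression in its first derivatives, with coefficients depending smoothly on the metric. Its linearization at $\eta$ sends $-2f\mathbf e$ to $(\Delta f)\mathbf e$.

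Where $\rho\geq\sqrt\lambda$, the difference $\bg_1-\bg_0$ is $O(\kappa)$ in $C^1$, and its second derivatives are $-2\kappa\chi(\rho/\rho_0)\,\p^2f\,\mathbf e+O(\kappa/\rho_0)$. Therefore
\[
\Ric(\bg_1)=\big[\Ric(\bg_0)+O(\kappa/\rho_0)\big]+\kappa\chi(\rho/\rho_0)\Delta f\,\big[\mathbf e+O(\rho_0)\big].
\]
For $\rho_0$ small and then $\kappa$ small, both brackets are positive for $\bg_1$ on $\cU$. Hence so is $\Ric(\bg_1)$.

Where $\rho\leq\sqrt\lambda$, we have $\bg_1=\eta+O(\sqrt\lambda)$, $|\p\bg_1|\leq C$ and $f\leq2\sqrt\lambda$. On the support of $d\psi$ we have $f\leq2\rho$. It follows that $\p^2\bg_1=-2\kappa\,\p^2f\,\mathbf e+o(1)/f$ as $\lambda\to0$, and so
\begin{equation}\label{eq:dust}
\Ric(\bg_1)=\kappa\Delta f\,\big[\mathbf e+o(1)\big],\qquad G(\bg_1)=2\kappa\Delta f\,\big[dt^2+o(1)\big].
\end{equation}
Thus $\bg_1$ is strict on $\cU$ once $\lambda$ is small. We also have $|\bg_1-\bg_0|\leq C\rho_0$ and $|\Ric(\bg_1)|\leq C/|x|$ on $\cU$, with $C$ independent of the three parameters. In particular $dT$ is timelike for $\bg_1$, and $m_{\bg_1}(\Sigma\cap\cU)\leq C\rho_0$.

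\vspace{6pt}
\noindent\textit{Step 2: a normal form.} For $\rho<\lambda$,
\[
\bg_1=-(1+2\kappa f)dt^2+(1-2\kappa f)(dx^2+dz^2).
\]
Use polar coordinates in $x$, with the radial variable $r$ defined by $r=0$ on the axis and $(1+2\kappa f)dr^2=(1-2\kappa f)d|x|^2$. Then $\bg_1$ has the form \eqref{eq:cyl}, with coefficients $U_0,\nu_0,W_0$ depending only on $r$. The functions $U_0,\nu_0,\log(W_0/r)$ are smooth, even and $O(\kappa\lambda)$, and $U_0(0)\leq0$. Write $A_0,\dots,Q_0$ for the quantities \eqref{eq:einstein} of $\bg_1$. By \eqref{eq:dust}, $A_0,B_0,D_0$ equal $\frac12\kappa\Delta f(1+o(1))$, while $P_0,Q_0$ are $o(\kappa\Delta f)$. So \eqref{eq:crit} holds for $\bg_1$ when $\lambda$ is small. We now fix $\lambda$.

Multiplying $t,r,z,W_0$ by a large constant and the metric by its square preserves the form \eqref{eq:cyl}. Redefine $\rho=\sqrt{t^2+r^2}$ and put $\varkappa=rW_0'/W_0$. After such a rescaling, we may assume that on $\{\rho<6\}$:
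\begin{itemize}
\item $\bg_1$ satisfies \eqref{eq:crit} with a constant which we call $2c$;
\item $|\varkappa-1|\leq\min\{1/8,Cr^2\}$ and $|U_0'|\leq Cr$;
\item $dT$ is a positive multiple of a covector within Euclidean distance $e^{2a}/20$ of $dt$.
\end{itemize}
There remain a large parameter $K$ and a small parameter $\delta$, chosen in this order. From now on $C$ and $O(\cdot)$ are independent of both, and $o(1)$ refers to $\delta\to0$ with $K$ fixed.

\vspace{6pt}
\noindent\textit{Step 3: the wave.} Put
\begin{equation}\label{eq:b}
b=\frac a{\log(2\delta)}>0,\qquad\text{so that}\qquad b=o(1),\quad Kb^2\log(1/\delta)=o(1).
\end{equation}
Define $\alpha,\beta,p,q,\tau,s$ by
\[
u=\delta\sinh\alpha,\quad v=\delta\sinh\beta,\quad p=\delta\cosh\alpha,\quad q=\delta\cosh\beta,\quad\tau=\tfrac{\alpha+\beta}2,\quad s=\tfrac{\beta-\alpha}2.
\]
Then $\alpha_u=1/p$, $\beta_v=1/q$, and
\[
r=\delta\cosh\tau\sinh s,\qquad p+q=2\delta\cosh\tau\cosh s,\qquad q-p=2\delta\sinh\tau\sinh s.
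\]
Set
\[
w=\log\big(\delta\cosh\tau\,(1+\cosh s)\big),\qquad\Phi=w+i\arctan\sinh\tau,\qquad y=4\log\cosh\tfrac s2.
\]
The functions $w,y$ are smooth and even in each of $t,r$, and $y=0$ on the axis. One can obtain $w$ by integrating the pulses of Weber--Wheeler and Bonnor \cite{WW,Bo57} over their width, but we only need the following identities. First,
\begin{equation}\label{eq:w}
e^w=\tfrac12\big|\sqrt{\delta+iu}+\sqrt{\delta+iv}\big|^2,\qquad\max\big\{2\delta,\tfrac{p+q}2\big\}\leq e^w\leq p+q,
\end{equation}
since $\sqrt{\delta+iu}=\sqrt\delta(\cosh\frac\alpha2+i\sinh\frac\alpha2)$. Next,
\[
\Phi_u=\frac{\tanh\tau+i\sech\tau-\tanh\frac s2}{2p},\qquad\Phi_v=\frac{\tanh\tau+i\sech\tau+\tanh\frac s2}{2q}.
\]
Using $|\tanh\tau+i\sech\tau|=1$ and $\tanh\frac s2=re^{-w}$, we get
\begin{equation}\label{eq:ids}
\begin{gathered}
|\Phi_u|^2=\frac{e^{-w}}{2p},\qquad|\Phi_v|^2=\frac{e^{-w}}{2q},\qquad4r\,w_{uv}=w_v-w_u,\\
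y_u=-\frac{\tanh\frac s2}p=-2r|\Phi_u|^2,\qquad y_v=\frac{\tanh\frac s2}q=2r|\Phi_v|^2,\\
y_{uv}=-\frac{1-\tanh^2\frac s2}{4pq}=-\Re(\Phi_u\overline{\Phi_v}).
\end{gathered}
\end{equation}
The third identity is the flat wave equation. Both of its sides equal $\frac r{pq}\big(\sech^2\tau-\frac1{1+\cosh s}\big)$. For $t\geq0$ we have $p\leq q$ and $r\leq q$, and hence
\begin{equation}\label{eq:sizes}
|\Phi_v|\leq|\Phi_u|\leq(pq)^{-1/2},\qquad r|\Phi_v|\leq1.
\end{equation}

\vspace{6pt}
\noindent\textit{Step 4: the metric.} Let
\[
\sigma(u)=u+\chi(4|u|)\int_0^u\big(e^{-2Kb^2\alpha(u')}-1\big)\,du',\qquad F=\tfrac12\log\sigma'.
\]
Then $\sigma(0)=0$, $\sigma(u)=u$ for $|u|\geq\frac12$, and $F=-Kb^2\alpha$ for $|u|\leq\frac14$. By \eqref{eq:b}, $\sigma$ tends to the identity in $C^1(\R)$, and in $C^3$ on $\{|u|\geq\frac14\}$. Write $h^\sigma(u,v)=h(\sigma(u),v)$ for any function $h$, and put $\chi_1=\chi(\rho)$, $\chi_2=\chi(\rho-1)$. On $\{t\geq0,\ \rho<5\}$ define
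\begin{equation}\label{eq:def}
\begin{aligned}
U&=\chi_2U_0+(1-\chi_2)U_0^\sigma+\chi_1bw,\\
\nu&=\chi_2\nu_0+(1-\chi_2)\nu_0^\sigma+\chi_1Kb^2y+(1-\chi_1)F,\\
W&=\chi_2W_0+(1-\chi_2)W_0^\sigma,
\end{aligned}
\end{equation}
and extend these functions evenly in $t$. Near $\{t=0\}$ and near the axis, either $\rho\leq1$ or $|u|\geq\frac12$. There \eqref{eq:def} reduces to
\[
U=U_0+\chi_1bw,\qquad\nu=\nu_0+\chi_1Kb^2y,\qquad W=W_0.
\]
So \eqref{eq:cyl} defines a smooth metric $\hat\bg$ on $\{\rho<5\}$.

\vspace{6pt}
\noindent\textit{Step 5: the energy conditions.} We show that $\hat\bg$ satisfies \eqref{eq:crit}. By symmetry we may take $t\geq0$. Every estimate below for $P$ also holds for $Q$. Let $X^2+Y^2=1$. There are four regions.

\vspace{3pt}
\noindent\textbf{(a)} $\rho\leq1$. Put $\xi=b\Phi_u$ and $\zeta=b\Phi_v$. By \eqref{eq:sizes}, $|\zeta|\leq|\xi|$ and $r|\zeta|\leq b$. Here $W=W_0$, so $D=D_0$ and $W_v/W=-W_u/W=\varkappa/2r$. From \eqref{eq:einstein} and \eqref{eq:ids},
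\begin{equation}\label{eq:core}
\begin{aligned}
A&=A_0+2K\varkappa|\xi|^2-2(\Re\xi)^2+O(r|\xi|),\\
B&=B_0+2K\varkappa|\zeta|^2-2(\Re\zeta)^2+O(b),\\
P&=P_0-K\Re(\xi\bar\zeta)+\Re\xi\,\Re\zeta+O(r|\xi|).
\end{aligned}
\end{equation}
For $Q$, the wave equation gives $Q-P=Q_0-P_0+b(\varkappa-1)(w_v-w_u)/2r$, and the last term is again $O(r|\xi|)$.

Let $Z=\xi X-\zeta Y$. Since $|\xi X|\leq|Z|+|\zeta|$, we have $r|\xi X|\leq|Z|+b$ and
\[
2K|\varkappa-1|\big(|\xi|^2X^2+|\zeta|^2Y^2\big)\leq2K|\varkappa-1|\big(2|Z|^2+3|\zeta|^2\big)\leq\tfrac K2|Z|^2+CKb^2.
\]
If $\varkappa$ is replaced by $1$, the terms of \eqref{eq:core} which are quadratic in $\xi,\zeta$ contribute exactly $2K|Z|^2-2(\Re Z)^2$ to the quadratic form. Therefore
\[
AX^2+4PXY+BY^2\geq2c+\big(\tfrac32K-2\big)|Z|^2-C|Z|-o(1).
\]
This is at least $c$ if $K$ is large and $\delta$ is small.

\vspace{3pt}
\noindent\textbf{(b)} $\rho\geq1$ and $|u|\geq\frac14$. Here $v\geq1$. By \eqref{eq:w}, $w$ is bounded in $C^2$ uniformly in $\delta$. The function $y$ is $O(\log(1/\delta))$ and has bounded first and second derivatives. So $U,\nu,W$ tend to $U_0,\nu_0,W_0$ in $C^2$. Near the axis $W=W_0$, and the terms of \eqref{eq:einstein} with singular coefficients involve only $\nu_u/r$, $\nu_v/r$ and $U_r/r$. These converge as well, because $d(\nu-\nu_0)$ and $\p_r(U-U_0)$ vanish on the axis. Thus $A,\dots,Q$ tend uniformly to $A_0,\dots,Q_0$, and \eqref{eq:crit} follows.

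\vspace{3pt}
\noindent\textbf{(c)} $1\leq\rho\leq2$ and $|u|\leq\frac14$. Here $\frac12\leq r\leq2$, $v\geq1$ and $p\leq1$. We have $W=W_0$, $U=U_0+\chi_1bw$ and
\[
\nu=\nu_0+F+\chi_1E,\qquad E=Kb^2(y+\alpha).
\]
Put $\omega=b/\sqrt p\geq b$. Since
\[
1-\tanh\tfrac s2\leq2e^{-s}=2\sqrt{\frac{u+p}{v+q}}\leq2\sqrt p,
\]
\eqref{eq:b} and \eqref{eq:ids} show that $E,E_v$ are $o(1)$ and that $E_u,E_{uv}$ are $o(1)\,\omega$. By \eqref{eq:w}, \eqref{eq:sizes} and the wave equation, $bw,bw_v$ are $O(b)$ and $bw_u,bw_{uv}$ are $O(\omega)$. The term $F$ contributes only to $A$, where it gives
\[
2F'W_u/W=K\varkappa\,\omega^2/r\geq K\omega^2/3.
\]
Hence $D=D_0$, $B=B_0+o(1)$, and
\[
A\geq A_0+(K/3-C)\omega^2-C\omega-o(1),\qquad|P-P_0|\leq C\omega+o(1).
\]
Consequently
\[
AX^2+4PXY+BY^2\geq2c+(K/3-C)(\omega X)^2-C|\omega X|-o(1)\geq c
\]
for $K$ large and $\delta$ small. We now fix $K$.

\vspace{3pt}
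\noindent\textbf{(d)} $\rho\geq2$ and $|u|\leq\frac14$. Here $\chi_1=0$ and $r\geq\frac12$. For $h\in\{U_0,\nu_0,W_0\}$, the difference $h^\sigma-h$ tends uniformly to $0$ together with its derivatives $\p_u,\p_v,\p_u\p_v,\p_v^2$. Since $F$ depends only on $u$, it follows that $B,D,P,Q$ converge uniformly to $B_0,D_0,P_0,Q_0$. The only unbounded terms in $A$ come from $F'=-Kb^2/p$ and $\sigma''=2F'\sigma'$. Collecting them,
\begin{align*}
WA&=W_0A_0+o(1)+2F'\big[W_u-(1-\chi_2)\sigma'(\p_uW_0)^\sigma\big]\\
&=W_0A_0+o(1)+2F'\chi_2\,\p_uW_0+2F'(\p_u\chi_2)(W_0-W_0^\sigma).
\end{align*}
The third term is nonnegative, because $F'<0$ and $\p_uW_0<0$. The last is $o(1)$, because $|W_0-W_0^\sigma|\leq C|u|\leq Cp$. So $A\geq A_0-o(1)$, and \eqref{eq:crit} holds here too.

\vspace{6pt}
\noindent\textit{Step 6: conclusion.} For $t\geq0$ let
\[
\Psi(u,v,\theta,z)=\big(u+(1-\chi_1)(\sigma(u)-u),\,v,\,\theta,\,z\big),
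\]
and extend $\Psi$ to $t\leq0$ by reflection. This map is the identity near $\Sigma$ and near the axis. It preserves each line $\{v=\mathrm{const},\ t\geq0\}$ and tends to the identity in $C^1$, so it is a diffeomorphism for small $\delta$. Since $\sigma'=e^{2F}$, we have $\hat\bg=\Psi^*\bg_1$ for $\rho\geq3$. We may therefore define a smooth metric by $\bg=\Psi_*\hat\bg$ on $\{\rho\leq4\}$ and $\bg=\bg_1$ elsewhere.

Property (ii) follows from Steps 1 and 5. Property (v) holds because every step commutes with $t\mapsto-t$. For (i), note that $bw\geq a$ by \eqref{eq:w}. Hence $e^{-4U}\leq2e^{-4a}$, while $\nu$ and $\log(W/r)$ are close to $0$. By \eqref{eq:cyl}, every covector within distance $e^{2a}/10$ of $dt$ is then timelike for $\hat\bg$. For small $\delta$, a positive multiple of $\Psi^*dT$ is such a covector.

On $\Sigma\cap\{\rho\leq4\}$ we have $W=W_0$, $\nu=\nu_0+o(1)$ and $U=U_0+U_1$, where
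\begin{equation}\label{eq:U1}
U_1=b\,\chi(r)\log\big(\delta+\sqrt{\delta^2+r^2}\big),\qquad U_1(0)=a,\quad U_1\leq Cb,\quad|rU_1'|\leq Cb.
\end{equation}
This gives the first part of (iii). The map $\Xi(r,\theta,z)=(re^{-U_1(r)},\theta,z)$ is a diffeomorphism which fixes $\gamma$ and is the identity for $r\geq2$. It pulls $dr^2+r^2d\theta^2+dz^2$ back to
\[
e^{-2U_1}\big((1-rU_1')^2dr^2+r^2d\theta^2\big)+dz^2.
\]
Comparing with \eqref{eq:cyl}, we get $g\leq(1+O(\kappa\lambda)+o(1))\,\Xi^*g_1$, where $g_1$ is induced by $\bg_1$. Since $g_1\leq(1+O(\rho_0))g_0$, the map $\Theta=\Xi^{-1}$ satisfies (iii) if $\rho_0$ was chosen small enough.

Finally, on $\Sigma$,
\[
G(n,n)\,dV=e^{U-\nu}(A+B+2D)\,W\,dr\,d\theta\,dz,
\]
and $U-\nu\leq U_0-\nu_0+o(1)$. By \eqref{eq:sizes}, \eqref{eq:core} and (b), the sum $A+B+2D$ exceeds its value for $\bg_1$ by at most $CKb^2/(\delta^2+r^2)+o(1)$. Integrating and using \eqref{eq:b}, we find $m_\bg(\Sigma\cap\cU)\leq m_{\bg_1}(\Sigma\cap\cU)+o(1)$. Together with Step 1, this proves (iv).
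\end{proof}

It remains to justify the two facts stated before the proof.

\begin{proof}[Proof of \eqref{eq:einstein} and of the criterion \eqref{eq:crit}]
Write $\bg=e^{-2U}h+e^{2U}dz^2$. The formulas for warped products and conformal changes give
\[
\Ric(\bg)|_{z=\mathrm{const}}=\Ric(h)-2\,dU^2+(\Box_hU)h,\qquad\Ric(\bg)(e_z,e_z)=-e^{2U}\Box_hU.
\]
Therefore
\[
G|_{z=\mathrm{const}}=G(h)-2\,dU^2+|dU|_h^2\,h,\qquad G(e_z,e_z)=e^{2U}\big(-\tfrac12R_h+|dU|_h^2-2\Box_hU\big).
\]
Next, $h=k+W^2d\theta^2$ with $k=-e^{2\nu}du\,dv$ and $R_k=8e^{-2\nu}\nu_{uv}$. Thus $R_h=R_k-2\Box_kW/W$, and
\[
G(h)=\frac{(\Box_kW)k-\nabla_k^2W}W-\tfrac12R_k\,W^2d\theta^2.
\]
We obtain \eqref{eq:einstein} by substituting
\begin{gather*}
(\nabla_k^2W)_{uu}=W_{uu}-2\nu_uW_u,\qquad(\nabla_k^2W)_{uv}=W_{uv},\qquad\Box_kW=-4e^{-2\nu}W_{uv},\\
|dU|_h^2=-4e^{-2\nu}U_uU_v,\qquad\Box_hU=-2e^{-2\nu}\Big(2U_{uv}+\frac{W_uU_v+W_vU_u}W\Big),
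\end{gather*}
and the analogous formula for $(\nabla_k^2W)_{vv}$.

Now assume \eqref{eq:crit}. Then $A,B,D>0$ and $2|P|,2|Q|<\sqrt{AB}$. With $j=(B/A)^{1/4}$, the vectors $e^{U-\nu}(j^{-1}\p_v\pm j\p_u)$, $e_\theta$, $e_z$ form an orthonormal frame in which
\[
G=2e^{2U-2\nu}\diag\big(\sqrt{AB}+D,\ \sqrt{AB}-D,\ -2P,\ -2Q\big).
\]
This satisfies \eqref{eq:diag}. Along a ray $\theta=\mathrm{const}$, the vectors $\p_u,\p_v,e_\theta,e_z$ extend continuously to the axis. So \eqref{eq:crit} passes to the limit, and the same argument applies there.
\end{proof}

\section{Small hoops without horizons}\label{sec:ex}

We now prove Theorem \ref{main}. In both families of examples, trapped surfaces are excluded by the following form of the standard fact that they cannot be seen from infinity; compare \cite{CGS}.

\begin{lemma}\label{lem:notrap}
Suppose that $(\R^4,\bg)$ satisfies $\Ric(X,X)\geq0$ for null $X$, and that the level sets of $t$ are spacelike Cauchy surfaces. Let $r$ be a continuous function which takes arbitrarily large values on the causal future of every point. Suppose that for all large $R$, the set $\{r=R\}$ is a regular timelike level set whose $t$-slices have positive outward future null expansion. Then there is no trapped surface.
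\end{lemma}

\begin{proof}
Suppose that $S$ is trapped. Let $\mathcal K$ be $S$ itself in the first case of the definition, and the compact hypersurface bounded by $S$ in the second. Take a large $R>\max_{\mathcal K}r$. By global hyperbolicity, $t$ attains a minimum $t_0$ on $J^+(\mathcal K)\cap\{r\geq R\}$, at a point $x_0$ of $S'=\{t=t_0,\ r=R\}$. Since $I^+(\mathcal K)$ is open, it does not meet $S'$.

Consider a causal curve from $\mathcal K$ to $x_0$. It cannot be deformed to a timelike curve from $\mathcal K$ to $S'$. By \cite[Theorem 10.51]{ON}, it is therefore a null geodesic which starts on $S$, is normal to both $S$ and $S'$, and has no interior focal point of either surface. It reaches $S'$ in the outward direction. If $\mathcal K\neq S$, it also leaves $S$ in the outward direction, since otherwise it would enter $I^+(\mathcal K)$.

Near an interior point $x_1$ of this geodesic, the neighboring null normal geodesics of $S$ and $S'$ form smooth null hypersurfaces $\mathcal N$ and $\mathcal N'$, tangent at $x_1$. As $I^+(\mathcal K)\cap J^-(S')=\emptyset$, $\mathcal N$ lies on the future side of $\mathcal N'$. So the expansion of $\mathcal N$ at $x_1$ is at least that of $\mathcal N'$. But by the Raychaudhuri equation, expansions are nonincreasing towards the future. The first is thus nonpositive and the second is positive, a contradiction.
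\end{proof}

Below, $(\vartheta,\varphi)\in[0,\pi]\times\R/2\pi\mathbb Z$ are spherical coordinates on the unit sphere $(S^2,h_0)$.

\subsection{Asymptotically flat examples}

\begin{theorem}[Theorem \ref{main}(A)]\label{mainA}
For every $\epsilon>0$, a static star of mass $1$ can be modified on a compact subset of spacetime so that the conclusions of Theorem \ref{main}, including (A), hold.
\end{theorem}

The next lemma reduces the construction of hoops to shortening finitely many arcs. It uses a map which squeezes most of the sphere onto a grid, a familiar device in the study of widths \cite{Gu}.

\begin{lemma}\label{lem:grid}
For every $\epsilon>0$ there are a finite disjoint union $\Gamma\subset S^2$ of smooth compact arcs and a number $\lambda>0$ with the following property. If a metric $h$ satisfies $h\leq h_0$, and $h\leq\lambda^2h_0$ on vectors tangent to $\Gamma$, then $\cC(S^2,h)\leq\epsilon$.
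\end{lemma}

\begin{proof}
Let $\ell=\pi/n$ with $n$ large. Consider the grid of parallels and meridians whose coordinate lies in $\ell\mathbb Z$. Let $x_j$ be the finitely many points with both coordinates in $\ell(\mathbb Z+\frac12)$, and let $Q_j$ be the coordinate square of half-side $\xi<\ell/4$ around $x_j$. Choose a $2$-bi-Lipschitz diffeomorphism $\Upsilon$ of $S^2$ such that no four of the points $\Upsilon^{-1}(x_j)$ are coplanar. Then choose $\xi$ so small that no plane meets four of the sets $\Upsilon^{-1}(Q_j)$.

Let $\psi:\R\to\R$ be smooth, with $0\leq\psi'\leq\ell/\xi$, $\psi(x+\ell)=\psi(x)+\ell$, and $\psi(x)=0$ for $|x|\leq\ell/2-\xi$. The map $f(\vartheta,\varphi)=(\psi(\vartheta),\psi(\varphi))$ is smooth on $S^2$ and constant near each pole. On $Q_j$ we have $\sin\psi(\vartheta)\leq C\sin\vartheta$, and hence $|df|\leq C\ell/\xi$, with $C$ absolute. Outside the squares, $f$ takes values in the grid and $df$ is tangent to the grid.

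Moreover, $df=0$ at every point mapped to a vertex of the grid, the poles included. By compactness, there are small open discs around the vertices on whose preimages $|df|\leq\ell$. Let $\Gamma$ be the grid with these discs removed, and let $\lambda=\ell/\max|df|$.

If $h$ is as in the statement, then $|df|_h\leq\ell$ outside the squares. A plane section $c$ meets at most three of the sets $\Upsilon^{-1}(Q_j)$, each in length at most $C\xi$. So the $h$-length of $f\circ\Upsilon(c)$ is at most $C\ell$.

For $0<s\leq1$, replacing $\psi$ by $(1-s)\psi+s\,\mathrm{id}$ gives a Lipschitz homeomorphism $f_s$. As $s\to0$, we have $f_s\to f$ in $C^1$ away from the poles, and $|df_s|\to0$ uniformly near the poles. Taking $H=f_s\circ\Upsilon$ in \eqref{eq:circ} gives $\cC(S^2,h)\leq C\ell$. This is at most $\epsilon$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
We may assume $\epsilon\leq\frac12$. The star is an Einstein cluster \cite{Ein}. Choose a smooth function $\mu(r)$ which is constant near $0$, positive for $r<10$ and zero for $r\geq10$, such that $M(r)=4\pi\int_0^r\mu(s)s^2\,ds$ satisfies $M(10)=1$ and $M(r)\leq r/5$. Let
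\[
\bg_0=-N^2dt^2+\frac{dr^2}{1-2M/r}+r^2h_0,\qquad\frac{N'}N=\frac M{r(r-2M)},\qquad N(\infty)=1.
\]
This metric is smooth on $\R^4$, and it is Schwarzschild of mass $1$ for $r\geq10$. Its Einstein tensor is $8\pi\diag(\mu,0,p,p)$, where $p=\mu M/(2r-4M)\in[0,\mu/6]$. By \eqref{eq:diag}, $\bg_0$ is strict for $r<10$.

Choose $r_1<r_2<10$ so that $M(r_1)\geq1-\epsilon/2$ and $m_{\bg_0}(\Sigma\cap\{r\geq r_2\})\leq\epsilon/2$. Let $\Omega_0=\Sigma\cap\{r\leq r_2\}$, and identify $\p\Omega_0$ with $S^2$. Let $\Gamma\subset\p\Omega_0$ and $\lambda$ be given by Lemma \ref{lem:grid} for $\epsilon/40$.

Take smooth simple closed curves $\gamma_1\subset\{r<r_1\}$ and $\gamma_2\subset\{r_1<r\leq r_2\}$ in $\Sigma$, with $\Gamma\subset\gamma_2$. To find $\gamma_2$, join the arcs of $\Gamma$ through the interior of the shell, in general position. Adding detours, we arrange that every point of $\Omega_0$ is within $g_0$-distance $\epsilon/20$ of $\gamma_1\cup\gamma_2$, and that the two curves are within that distance of each other. All distances are measured inside $\Omega_0$. Choose $a<0$ with $e^a\leq\lambda$ and $e^a\length_{g_0}(\gamma_1\cup\gamma_2)\leq\epsilon/4$.

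Apply Theorem \ref{thm:ds} to each curve, with $T=t$ and with $\epsilon/4$ in place of $\epsilon$. We use disjoint neighborhoods in $\{|t|<1,\ r<10,\ r\neq r_1\}$, so thin that their union $\cU$ has $m_{\bg_0}(\Sigma\cap\cU)\leq\epsilon/2$. Let $\bg$ be the resulting metric, let $\Theta$ be the composition of the two diffeomorphisms, and let $\Omega=\Theta(\Omega_0)$. By (i), (ii) and (v), $\bg$ is time symmetric and satisfies both energy conditions.

\vspace{6pt}
\noindent\textit{Size.} By (iii), $\Theta^*g\leq2g_0$ everywhere and $\Theta^*g\leq e^{2a}g_0$ along the two curves. Hence
\[
\diam(\Omega)\leq3\sqrt2\,\epsilon/20+\epsilon/4\leq\epsilon/2.
\]
The restriction of $\frac1{400}\Theta^*g$ to $\p\Omega_0$ satisfies the hypotheses of Lemma \ref{lem:grid}. Thus $\cC(\p\Omega)\leq\epsilon/2$.

\vspace{6pt}
\noindent\textit{Mass.} The density is nonnegative, $\Omega\setminus\cU=\Omega_0\setminus\cU$, and $m_{\bg_0}(\Omega_0)\geq M(r_2)$. So $m(\Omega)\geq1-\epsilon\geq\frac12$, which gives the two required inequalities. By (iv) and the choice of $r_2$, we have $m(\Sigma\setminus\Omega)\leq\epsilon$. The metric is unchanged near the sphere $\Sigma\cap\{r=r_1\}\subset\Omega$, whose Hawking mass is $M(r_1)$.

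\vspace{6pt}
\noindent\textit{Global structure.} The covector $dt$ is timelike and $\bg=\bg_0$ outside a compact set. So causal curves parametrized by $t$ have uniformly bounded coordinate speed. Hence $t$ takes every real value on each inextendible causal curve, and its level sets are Cauchy surfaces.

Along a causal geodesic in $\{t\geq1\}$, the quantity $N^2\dot t$ is constant, and $N\geq N(0)>0$. Thus $\dot t$ is bounded and the geodesic is future complete. Every point has points of $\{t\geq1\}$ in its future, and from there outgoing radial light rays reach null infinity. So there is no event horizon. The corresponding statements in the past follow by symmetry. Finally, Lemma \ref{lem:notrap} applies, because the round spheres in the Schwarzschild region have positive outward expansion.
\end{proof}

\subsection{Examples with a scalar field}

\begin{theorem}[Theorem \ref{main}(B)]\label{mainB}
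For every $\epsilon>0$, there is a smooth solution on $\R^4$ of
\begin{equation}\label{eq:esf}
\Ric(\bg)=2\,d\phi\otimes d\phi,\qquad\Box_\bg\phi=0,
\end{equation}
for which the conclusions of Theorem \ref{main}, including (B), hold.
\end{theorem}

Now only one straight drawstring is available, so the ball will be long and thin. The following lemma shows that for such a ball it is enough to shorten a single meridian.

\begin{lemma}\label{lem:worm}
Let $f:S^2\to S$ be a diffeomorphism onto a Riemannian sphere, and let $\ell$ be the length of the meridian $f(\cdot,0)$. Then $\cC(S)\leq2\ell+8\pi\sup|\p_\varphi f|$.
\end{lemma}

\begin{proof}
For small $\xi>0$, let $\psi$ be a diffeomorphism of $\R/2\pi\mathbb Z$ which maps the complement of $[-\xi,\xi]$ into $[-\xi,\xi]$. Put $H(\vartheta,\varphi)=f(\vartheta,\psi(\varphi-\vartheta))$. For any plane section $c$,
\[
\length H(c)\leq\sup|\p_\varphi f|\int_c\big|d[\psi(\varphi-\vartheta)]\big|+\int_c\big|\p_\vartheta f(\vartheta,\psi(\varphi-\vartheta))\big|\,|d\vartheta|.
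\]
Write the plane of $c$ as $\{n\cdot x-k=0\}$ with $|n|=1$ and $|k|\leq1$. On the curve $\{\varphi-\vartheta=s\}$, the function $n\cdot x-k$ is a trigonometric polynomial $P_{c,s}(\vartheta)$ of degree at most $2$. Its first and second harmonics have amplitudes $|n_3|$ and $\frac12(n_1^2+n_2^2)^{1/2}$, so it is nonzero. Hence $c$ meets each such curve at most four times, and the first integral is at most $8\pi$.

Unless $c$ is a parallel, in which case $d\vartheta=0$, it meets each parallel at most twice. So the part of $c$ where $|\varphi-\vartheta|>\xi$ contributes at most $2\ell+o(1)$ to the second integral as $\xi\to0$. On the remaining part, $|P_{c,0}(\vartheta)|\leq\xi$. The polynomials $P_{c,0}$ lie in a compact set of nonzero polynomials, so the measure of the set of such $\vartheta$ tends to $0$ uniformly in $c$. This part therefore contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
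Fix $a<0$ with $4e^a\leq\epsilon/90$. Let $U_1$ be the function \eqref{eq:U1}, which is supported in $\{r\leq2\}$. Since $\int_0^\infty r(U_1')^2dr\leq Cb^2\log(1/\delta)$, by \eqref{eq:b} we can fix $\delta$ so that this integral is at most $1$. Let $\phi_0(r)$ be smooth and supported in $(2,3)$, with $\int_0^\infty r(\phi_0')^2dr=1$.

Let $U$ and $\phi$ solve the flat wave equation on $\R^{1+2}$, with initial values $U_1$ and $\phi_0$ and zero initial velocity. Both are radial and even in $t$. Define $\bg$ by \eqref{eq:cyl} with $z\in\R$, $W=r$, and with $\nu$ given by Thorne's $C$-energy \cite{Th65}, up to normalization:
\[
\nu(t,r)=\int_0^r\big(U_t^2+U_r^2+\phi_t^2+\phi_r^2\big)\,r'\,dr'.
\]
The wave equations give
\[
\nu_u=-2r(U_u^2+\phi_u^2),\qquad\nu_v=2r(U_v^2+\phi_v^2),\qquad\nu_{uv}=-U_uU_v-\phi_u\phi_v.
\]
By \eqref{eq:einstein}, $A=2\phi_u^2$, $B=2\phi_v^2$, $D=0$ and $P=Q=-\phi_u\phi_v$. This says that $G=2\,d\phi^2-|d\phi|^2\bg$. On functions of $(t,r)$, $\Box_\bg$ is a multiple of the flat wave operator, so \eqref{eq:esf} holds. Both energy conditions follow from \eqref{eq:esf}. Conservation of energy gives $0\leq\nu\leq2$. For $r\geq|t|+3$, we have $U=\phi=0$ and $\nu$ is constant, so $\bg$ is flat there.

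\vspace{6pt}
\noindent\textit{Size and mass.} Use Cartesian coordinates $(x,z)\in\R^2\times\R$ on $\Sigma$. Let $\Omega$ be the solid cylinder $\{|x-(3,0)|\leq3,\ |z|\leq L\}$, closed off by two smooth rotationally symmetric caps of fixed shape. The axis $r=0$ runs along a meridian of $\p\Omega$, and on the axis $g=e^{2a}dz^2$. By Lemma \ref{lem:worm},
\[
\cC(\p\Omega)\leq4e^aL+C_1,\qquad\diam(\Omega)\leq2e^aL+C_1,
\]
where $C_1$ does not depend on $L$. On $\Sigma$ we have $G(n,n)\,dV=e^{U-\nu}(\phi_0')^2\,r\,dr\,d\theta\,dz$, and $U=0$ on the support of $\phi_0$. Since $\Omega$ contains $\{r\leq3,\ |\theta|\leq\pi/3,\ |z|\leq L\}$,
\[
m(\Omega)\geq\frac1{8\pi}\cdot\frac{2\pi}3\cdot2L\cdot e^{-2}\geq\frac L{45}.
\]
The two required inequalities follow for large $L$.

\vspace{6pt}
\noindent\textit{Global structure.} A solution of the wave equation on $\R^{1+2}$ with smooth compactly supported data is bounded, and for $t\geq0$ its gradient is at most $C(1+t+r)^{-1/2}(1+|u|)^{-3/2}$; see \cite[Section 6.2]{Ho}. Thus $U$ and $\nu$ are bounded. As before, causal curves have bounded coordinate speed and the level sets of $t$ are Cauchy surfaces. Since $\nu_t=2r(U_tU_r+\phi_t\phi_r)$, we also get
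\[
|U_t|+|\nu_t|\leq C(1+|u|)^{-3/2}\qquad(t\geq0).
\]

Let $c$ be a future causal geodesic in $\{t\geq0\}$, and put $\mathcal E=-\bg(\dot c,\p_t)=e^{2\nu-2U}\dot t$. Along $c$, the functions $u,v$ are locally Lipschitz and nondecreasing, $\dot v\leq2\dot t$, and
\[
e^{-2U}r^2\dot\theta^2+e^{2U}\dot z^2\leq e^{2\nu-2U}\dot u\dot v.
\]
Therefore, almost everywhere,
\[
|\dot{\mathcal E}|=\tfrac12\big|(\p_t\bg)(\dot c,\dot c)\big|\leq\big(|\nu_t|+2|U_t|\big)e^{2\nu-2U}\dot u\dot v\leq C(1+|u|)^{-3/2}\,\dot u\,\mathcal E.
\]
Integrating in $u$ shows that $\mathcal E$ is bounded, and hence so is $\dot t$. So $c$ is future complete, and past completeness follows by symmetry.

The outgoing radial light rays, along which $u,\theta,z$ are constant, reach $r=\infty$ from every point. The cylinders on which $t$ and $r$ are constant have area element $r\,d\theta\,dz$, so their outward null expansion is positive. By Lemma \ref{lem:notrap}, there is no trapped surface.
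\end{proof}

\end{document}
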